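# Degrees of Freedom of Temporally Correlated Block-Fading MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the degrees of freedom (DoF) of the noncoherent Rayleigh channel of Liang and Veeravalli, with $M$ transmit and $R$ receive antennas. Within a block of length $N$, all links have the same temporal covariance of rank $Q\ge2$. For every full-spark covariance and $N\ge M(M+1)Q$, we prove that

$$
\mathrm{DoF}=\begin{cases}M(1-M/N),&M<R,\\ R(1-RQ/N),&M\ge R.\end{cases}
$$

For square arrays, we find the exact block length at which the second value becomes valid. For almost every covariance, with no restriction on $N$ or $Q$, we prove that

$$
\mathrm{DoF}=\max_{1\le m\le M}\min\Big\{m\Big(1-\frac mN\Big),\,R\Big(1-\frac{mQ}N\Big)\Big\}+O(1/N),
$$

where the constant depends only on $M$ and $R$. The converse also shows that the known lower bound for generic link-dependent covariances is tight up to $O(1/N)$.

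## I. Introduction

### A. Background and Related Works

When neither terminal knows the fading realization, some dimensions of the received signal are spent on channel uncertainty. For fading that is constant over $N$ symbols, Zheng and Tse [1] showed that the capacity pre-log, or DoF, is $m(1-m/N)$ with $m=\min\{M,R,\lfloor N/2\rfloor\}$.

Liang and Veeravalli [2] allowed the fading to vary inside a block, with a covariance of rank $Q$. They found the single-antenna pre-log $1-Q/N$. For multiple-input multiple-output (MIMO) channels, they conjectured that the training value $m(1-mQ/N)$ of $m$ active antennas is optimal.

Extra receive antennas invalidate this conjecture. Morgenshtern *et al.* [3] obtained the pre-log $\min\{1-1/N,R(1-Q/N)\}$ for $M=1$, under a linear independence condition on the covariance. Karzand and Zheng [4] achieved $M(1-M/N)$ when $R\ge MQ$ and $N\ge M(Q+1)$.

Koliander *et al.* [5], [6] gave each link its own generic covariance. They achieved $\min\{m(1-1/N),R(1-mQ/N)\}$ for $m\le\min\{M,R\}$, and proved the upper bound $M(1-1/N)$. These bounds meet when $R$ is large. Their result does not cover a common covariance, which [6, Sec. I-B] records as open.

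The main obstacle is the converse. The signals that the fading can produce from a given input form a subspace, whose dimension is typically $\min\{N,MQ\}$. The transmitter can reduce this dimension, exactly or approximately, by restricting its input in a way that depends on the signal-to-noise ratio (SNR). A converse must weigh the dimensions saved against the inputs lost.

### B. Contributions of this Paper

1. We determine the exact DoF for all antenna numbers and every full-spark covariance when $N\ge M(M+1)Q$.
2. For square arrays, we find the sharp threshold for optimality of the training value. Below it, an input that obeys one data-dependent linear relation does better.
3. For almost every covariance, we determine the DoF up to $O(1/N)$ for all parameters. We also obtain its exact value on further explicit ranges.
4. We reduce the gap left in [5], [6] to $O(1/N)$.

Section II states the results. Sections III and IV give the lower and upper bounds. Section V treats link-dependent covariances and the remaining gap, and Section VI concludes. The proofs are in the appendices.

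### Notations

The symbols $\otimes$ and $\circ$ denote Kronecker and entrywise products. Singular values $\sigma_1\ge\sigma_2\ge\cdots$ are extended by zeros. For positive definite matrices, $P\asymp P'$ means $c^{-1}P\preceq P'\preceq cP$ for a constant $c$. The Gaussian integers are denoted by $\mathbb G$. Dimensions and ranks are complex, and logarithms are natural. Inside proofs, constants may depend on the channel, but not on the SNR or the input.

## II. Channel Model and the Main Results

Let $2\le Q\le N$, and let $V\in\mathbb C^{N\times Q}$ have rows $v_n^T$. The fading vectors of the $MR$ links are independent $\mathcal{CN}(0,VV^H)$ vectors, drawn anew in each block. For a matrix $X$ with rows $x_1^T,\dots,x_N^T$, let $A(X)$ have rows $(x_n\otimes v_n)^T$. One block of the channel is

$$
Y=\sqrt\rho\,A(X)S+W. \tag{1}
$$

Here $X\in\mathbb C^{N\times M}$, $S\in\mathbb C^{MQ\times R}$ and $W\in\mathbb C^{N\times R}$ are independent. The entries of $S$ and $W$ are i.i.d. $\mathcal{CN}(0,1)$. The terminals know $V$ but not $S$. Define

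$$
D=\limsup_{\rho\to\infty}\frac1{\log\rho}\,\sup_{\mathbb E\|X\|_F^2\le N}I(X;Y),\qquad \mathrm{DoF}=\frac DN .
$$

All our lower bounds also hold for the lower limit.

**Assumption 1 (Full spark).** Any $Q$ rows of $V$ are linearly independent.

We assume this throughout. It holds for almost every $V$, and for $Q$ consecutive columns of the discrete Fourier matrix.

We identify $b\in\mathbb C^{MQ}$ with the matrix $B\in\mathbb C^{M\times Q}$ for which $(A(X)b)_n=x_n^TBv_n$. We also write

$$
\Sigma(X)=I+A(X)A(X)^H=I+(XX^H)\circ(VV^H). \tag{2}
$$

### A. Main Results and Interpretation

**Theorem 1 (Exact DoF for long blocks).** If $N\ge M(M+1)Q$, then

$$
D=\begin{cases}M(N-M),&M<R,\\ R(N-RQ),&M\ge R.\end{cases}
$$

**Theorem 2 (Sharp threshold for square arrays).** Let $M=R\ge2$ and $N\ge MQ$. Put $N_*=M^2(Q-1)+MQ-1$. If $N\ge N_*$, then $D=M(N-MQ)$. If $N<N_*$, then for almost every $V$,

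$$
\min\{M,\,N_*-N\}\le D-M(N-MQ)\le N_*-N .
$$

For the general case, put

$$
F(q)=\max_{1\le m\le M}\min\{m(N-m),\,R(N-mq)\},\qquad \kappa=4R(M+1)+2 .
$$

**Theorem 3 (All parameters).** For all $M,R,N,Q$ and almost every $V$,

$$
F(Q)-R(M-1)\le D\le F\big((Q-\kappa)^+\big)\le F(Q)+\kappa RM .
$$

**Corollary 1 (Further exact values).** Let $m\le\min\{M,R\}$ and $a=\lfloor N/m\rfloor$, and suppose that $R(a-Q)\ge m(a-1)$. If $m=M$, then $D=m(N-m)$. If $m<M$ and $R\big(N-(m+1)(Q-\kappa)\big)\le m(N-m)$, the same holds for almost every $V$.

*Proof of Theorems 1–3 and Corollary 1:* See Appendix E.

With $m$ active antennas, the input subspace has $m(N-m)$ parameters. The receiver has $R(N-mQ)$ dimensions that the fading does not occupy. Theorem 3 says that no other input improves on the best such choice by more than a constant per block. For example, take $M=R=8$ and $Q/N\to1/16$ with $N\to\infty$. The DoF tends to $5$, whereas training gives $4$.

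## III. Achievability via Jacobian Ranks

### A. Proof Architecture

Both inputs below are polynomial functions of Gaussian variables. We evaluate them by the following special case of a result of Xiong *et al.*

**Lemma 1 ([7, Proposition 1]).** Let $\xi,s,w$ be independent standard complex Gaussian vectors, and let $\psi(\xi,s)$ be a polynomial map. Let $r$ be the maximal rank of its Jacobian, and $r_0$ the maximal rank of its Jacobian in $s$ alone. Then

$$
I\big(\xi;\sqrt\rho\,\psi(\xi,s)+w\big)=(r-r_0)\log\rho+o(\log\rho).
$$

Scaling an input to meet the power constraint changes neither rank.

### B. The Gaussian Input

**Proposition 1.** Let $m\le\min\{M,R\}$, and let $a_1,\dots,a_m\ge Q$ be integers with sum $N$. Then

$$
D\ge\sum_{t=1}^m\min\{m(a_t-1),\,R(a_t-Q)\}.
$$

*Proof:* See Appendix A.

### C. An Input with One Linear Relation

The transmitter may choose a matrix $B$ as part of its data and send only symbols with $x_n^TBv_n=0$. This frees one dimension at each receive antenna. Put

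$$
f=M(N-M)-(N-MQ+1). \tag{3}
$$

**Proposition 2.** Let $M=R\ge2$ and $N\ge MQ$. For almost every $V$, we have $D\ge\min\{f,\,M(N-MQ+1)\}$.

*Proof:* See Appendix A.

## IV. Converse via Covariance Coverings

### A. Target and Proof Architecture

From now on, $\sqrt\rho$ is absorbed into $X$. Given $X$, the columns of $Y$ are then i.i.d. $\mathcal{CN}(0,\Sigma(X))$. Let $J_d(\rho)$ be the supremum of $I(X;Y)$ over inputs supported on

$$
\mathcal X_d(\rho)=\{X:\ \|X\|_F^2\le\rho,\ \sigma_d(A(X))\le1\}.
$$

Suppose we raise the noise to the level of $\sigma_d(A(X))$. The information that survives is controlled by $J_d$. Below that level, the fading occupies at least $d$ dimensions at each receive antenna.

**Lemma 2 (Splitting at one singular value).** If $J_d(\rho)\le a\log\rho+o(\log\rho)$, then $D\le\max\{a,\,R(N-d)\}$.

The proof uses the power truncation and the binning by singular values of [7, Sec. IV]. We bound $J_d$ by the following form of Shtarkov's argument [8].

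**Lemma 3 (From coverings to information).** Let $(\Sigma_\ell,\gamma_\ell)$ be a finite family. Suppose that every $X$ in the support of the input has an index $\ell$ with

$$
\Sigma(X)\preceq\Sigma_\ell,\qquad \log\det\Sigma_\ell\le\log\det\Sigma(X)+\gamma_\ell .
$$

Then $I(X;Y)\le\log\sum_\ell e^{R\gamma_\ell}$.

Put $g_k=\max_{0\le m\le k}m(N-m)$.

**Lemma 4 (Covering under row constraints).** Let $1\le\beta_n\le4\rho$. There is a set $\mathcal T\subset\mathbb C^{N\times k}$ with

$$
\log|\mathcal T|\le\frac{g_k}N\sum_n\log\beta_n+O(\log\log\rho)
$$

such that every $T\in\mathbb C^{N\times k}$ with rows $\|t_n\|^2\le\beta_n$ satisfies $\Sigma(T)\asymp\Sigma(\hat T)$ for some $\hat T\in\mathcal T$. The constants do not depend on the $\beta_n$.

These lemmas give two basic bounds. For $M=1$, both are in [3].

**Proposition 3.** $D\le g_M$ and $D\le R(N-Q)$.

*Proof of Lemmas 2–4 and Proposition 3:* See Appendix B.

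### B. Long Blocks

A small singular value of $A(X)$ is an approximate relation among the input symbols. Full spark ensures that such a relation constrains all but $Q-1$ slots.

**Proposition 4 (Cost of a rank loss).**

(a) If $M\ge2$ and $N\ge MQ$, then $J_{MQ}(\rho)\le f\log\rho+O(\log\log\rho)$.

(b) If $M\ge R$, then $J_{RQ}(\rho)\le\big[(R-1)N+(M-R+1)(M+1)Q\big]\log\rho+O(1)$.

*Proof:* See Appendix C.

### C. Arbitrary Block Lengths

When $Q$ is comparable to $N$, the relations are too costly to describe. We instead split the input into a part of low rank and a part whose output is almost independent across slots.

Fix an integer $p\ge2$. For a unit vector $u\in\mathbb C^M$ and a positive definite $MQ\times MQ$ matrix $G$, put

$$
P_u(G)=(u\otimes I_Q)^HG^{-1}(u\otimes I_Q),\qquad G(Z)=I+A(Z)^HA(Z).
$$

We call $Z\in\mathbb C^{N\times M}$ *unsaturated* if $\operatorname{tr}P_u(G(Z))\ge p$ for every unit $u$. In words, a receiver that knows $Z$ still has mean-square error at least $p$ on the fading in every transmit direction.

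**Lemma 5 (Decomposition).** Let $Q>2p$, $1\le k<M$ and $d=(k+1)(Q-2p)$. If $\sigma_d(A(X))\le1$, there is $E\succeq I_M$ such that $\operatorname{rank}(E-I)\le k$ and $XE^{-1/2}$ is unsaturated.

The matrix $E$ minimizes a log-determinant functional, as in the scaling arguments of Barthe [9] and Forster [10].

**Lemma 6 (Uniform entropy bound).** Let $Q\ge p$ and $\theta=(M+1)/(p-1)$. For almost every $V$, there is a constant $c$ such that every unsaturated $Z$ satisfies

$$
\log\det\Sigma(Z)\ge(1-\theta)\sum_n\log(1+\|z_n\|^2)-c .
$$

Thus the unsaturated part acts almost like white noise with a slot-dependent variance. The information that it carries is outweighed by the precision that it takes from the low-rank part.

**Proposition 5.** Let $Q>\kappa$, $1\le k<M$ and $d=(k+1)(Q-\kappa)$. For almost every $V$, we have $J_d(\rho)\le g_k\log\rho+O(\log\log\rho)$. Consequently,

$$
D\le\max\big\{g_k,\ R\big(N-(k+1)(Q-\kappa)\big)\big\}. \tag{4}
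$$

*Proof of Lemmas 5, 6 and Proposition 5:* See Appendix D.

## V. Discussions

### A. Link-Dependent Covariances

In the model of [5], [6], the link from antenna $t$ to antenna $i$ has its own matrix $V_{i,t}\in\mathbb C^{N\times Q}$. Let $D'$ be its DoF per block, and put

$$
F'(q)=\max_{1\le m\le M}\min\{m(N-1),\,R(N-mq)\}.
$$

For almost every family $(V_{i,t})$, it is known that $F'(Q)\le D'\le M(N-1)$ [5, Proposition 1], [6]. The lower bound is tight up to a constant.

**Proposition 6.** Let $\kappa'=4R\big(4R(M+1)+1\big)$. For almost every family $(V_{i,t})$, we have $D'\le F'(Q)+\kappa'RM$.

*Proof:* See Appendix F.

### B. The Remaining Gap

Outside the exact ranges of Section II, we do not determine the bounded difference $D-F(Q)$. It is not always zero. For $M=R=2$, $Q=3$ and $N=12$, Theorem 2 gives $D=13$ for almost every $V$, while $F(Q)=12$. The constants in Theorem 3 are not optimized, so that theorem is informative mainly for large $N$. Its upper bound is not claimed for a prescribed covariance, such as the Fourier one.

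## VI. Conclusion

We have found the exact pre-log of the correlated block-fading MIMO channel for every full-spark covariance when $N\ge M(M+1)Q$. In this range, training is optimal if $M\ge R$. One additional receive antenna removes all dependence on $Q$. For almost every covariance and all other block lengths, Gaussian signaling on a suitable number of antennas is optimal up to a bounded number of DoF per block.

## Appendix A. Achievability

### Proof of Proposition 1

Use an i.i.d. Gaussian input on $m$ antennas. The noiseless output in slot $n$ is $H(v_n)x_n$, where $H(v)$ is an $R\times m$ matrix of linear forms in $v$. Clearly $r_0\le RmQ$.

Partition the slots into sets $\mathcal N_t$ of sizes $a_t$. Evaluate the differential at the input with $x_n=e_t$ for $n\in\mathcal N_t$. It is the direct sum of the maps

$$
L_t:\ \big(h,(\delta x_n)_n\big)\mapsto\big(h(v_n)+H(v_n)\,\delta x_n\big)_{n\in\mathcal N_t},
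$$

where $h$ is the variation of column $t$ of $H$. By Lemma 1, it suffices to show that

$$
\operatorname{rank}L_t\ge\min\{m(a_t-1)+RQ,\ Ra_t\}
$$

for all $t$ and some $H$. Each condition is Zariski open in $H$, so we may exhibit a separate $H$ for each $t$.

Set aside a slot $n_0\in\mathcal N_t$. List the other slots, repeating each $R-m$ times in succession. Deal this list cyclically to sets $\mathcal Z_1,\dots,\mathcal Z_R$, until the list ends or every set has $Q-1$ elements. Copies of one slot go to different sets.

By full spark, there is a linear form $\ell_i$ with $\ell_i(v_n)=0$ exactly for $n\in\mathcal Z_i$. Take $H=\operatorname{diag}(\ell_1,\dots,\ell_R)H_0$, where the constant matrix $H_0$ has all its $m\times m$ minors nonzero. Every $H(v_n)$ has rank $m$. There are two cases.

- *Every set has $Q-1$ elements.* A vector in $\ker L_t$ has $h_i=0$ on $\mathcal Z_i$, so $h_i=\alpha_i\ell_i$. Slot $n_0$ forces $\alpha$ into the column space of $H_0$, and $h$ determines every $\delta x_n$. Thus $\dim\ker L_t\le m$, and the rank is at least $RQ+ma_t-m$.
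- *The list ends.* At each $n\ne n_0$, exactly $R-m$ rows of $H(v_n)$ vanish, and $\delta x_n$ controls the other $m$ outputs. The form $h_i$ takes arbitrary values on $\mathcal Z_i\cup\{n_0\}$, which has at most $Q$ elements. Thus $L_t$ is onto. ∎

### Proof of Proposition 2

Let the data be a Gaussian matrix $B\in\mathbb C^{M\times Q}$ and Gaussian skew-symmetric $M\times M$ matrices $\Xi_n$. Send $x_n=\Xi_nBv_n$. If $Bv_n\neq0$, this vector ranges over the hyperplane $x^TBv_n=0$. Since $A(X)b=0$, we have $r_0\le M(MQ-1)$.

Let $\Gamma(v)$ be the $(M+1)\times M$ matrix obtained by appending the row $(Bv)^T$ to $H(v)$. Let $\Delta$ be the row vector of its signed maximal minors, so that $\Delta\Gamma=0$. Let $\varphi$ consist of the first $M$ entries of $\Delta$. The noiseless outputs satisfy $\varphi(v_n)y_n=0$.

Suppose that $H(v_n)$ is invertible and $Bv_n\ne0$ for all $n$. Then $\varphi(v_n)\ne0$, and variations of $\Xi_n$ fill its kernel. Differentiation gives $\varphi(v_n)\delta y_n=-\delta\varphi(v_n)y_n$. Hence the Jacobian has rank

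$$
(M-1)N+\operatorname{rank}\big[\delta\Gamma\mapsto(\delta\varphi(v_n)y_n)_n\big]. \tag{5}
$$

Fix a generic $\Gamma$. Let $\mathcal K$ be the common kernel of the functionals $\delta\Gamma\mapsto\delta\varphi(v)y$, over all such $v$ and all $y\in\ker\varphi(v)$. We claim that $\dim\mathcal K\le M^2+M+1$.

The ideal $\mathfrak a\subset\mathbb C[v]$ generated by $\Delta$ has codimension two. By the Hilbert–Burch theorem [11, Theorem 20.15], the columns of $\Gamma$ freely generate the syzygies of $\Delta$. In particular, $\mathbb C[v]/\mathfrak a$ is Cohen–Macaulay.

Let $\delta\Gamma\in\mathcal K$. Then $\delta\varphi$ is pointwise proportional to $\varphi$. The zeros of $\varphi$ lie in $\{\Delta=0\}\cup\{Bv=0\}$, which has codimension at least two. So the entries of $\varphi$ are coprime, and $\delta\varphi=\lambda\varphi$ for a constant $\lambda$. Write $\delta\Delta=\lambda\Delta+(0,\dots,0,g)$, where $g$ is a form of degree $M$. Differentiating $\Delta\Gamma=0$ gives

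$$
g\,(Bv)^T+\Delta\,\delta\Gamma=0. \tag{6}
$$

If $Q\ge3$, the first entry of $Bv$ and $\mathfrak a$ together define a set of codimension three, because $\Gamma$ is generic. That entry is therefore a nonzerodivisor modulo $\mathfrak a$, and (6) gives $g\in\mathfrak a$. If $Q=2$, the $M+1$ minors have no constant syzygy, so they span all forms of degree $M$.

In both cases $g=\Delta u$ with $u\in\mathbb C^{M+1}$. By (6), $\delta\Gamma+u(Bv)^T=\Gamma\Theta$ for a constant $M\times M$ matrix $\Theta$. This proves the claim.

We can now choose $N$ pairs $(v_n,y_n)$ for which the last term of (5) is at least $\min\{N,\ M(M+1)Q-M^2-M-1\}$. The Jacobian minors are polynomials in $V$ and the parameters, so this rank is attained for almost every $V$. Subtracting $M(MQ-1)$ from (5) gives the result. ∎

## Appendix B. Splitting and Covering

### Proof of Lemma 2

Fix $\delta>0$. Under the average constraint, the event $\|X\|_F^2>\rho^{1+\delta}$ has probability $\epsilon\le N\rho^{-\delta}$. Revealing it costs at most $\log2$. By the Gaussian entropy bound, its contribution is at most $\epsilon NR\log(1+c\rho/\epsilon)=o(1)$. As $\delta$ is arbitrary, it suffices to treat inputs with $\|X\|_F^2\le\rho$.

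If $d>N$, all these inputs lie in $\mathcal X_d(\rho)$, and we are done. Otherwise, let $\tau$ be the least power of two that is at least $\max\{1,\sigma_d(A(X))^2\}$. Then $\tau=O(\rho)$, and revealing $\tau$ costs $O(\log\log\rho)$.

Condition on $\tau$, and let $Y'=Y+\sqrt\tau\,W'$ with independent standard noise $W'$. Then

$$
I(X;Y)=I(X;Y')+I(X;Y\mid Y').
$$

After rescaling, the first term is at most $J_d(\rho/(1+\tau))$. This is at most $(a+\delta)\log^+\frac\rho{1+\tau}+c_\delta$.

For the second term, $h(Y\mid Y')\le NR\log(\pi e\tau)$. Given $(X,Y')$, the columns of $Y$ are independent Gaussian vectors with covariance $(\Sigma(X)^{-1}+\tau^{-1}I)^{-1}$. At least $d$ eigenvalues of $\Sigma(X)$ exceed $\tau/2$. Hence

$$
I(X;Y\mid Y')\le R\,\mathbb E\log\det\big(I+\tau\Sigma(X)^{-1}\big)\le R(N-d)\log(1+\tau)+O(1).
$$

The sum is at most $\max\{a+\delta,R(N-d)\}\log\rho+O(1)$. Let $\delta\to0$. ∎

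### Proof of Lemma 3

Let $q_\ell$ be the density of $R$ independent $\mathcal{CN}(0,\Sigma_\ell)$ columns. Put $L=\sum_\ell e^{R\gamma_\ell}$ and $q=L^{-1}\sum_\ell e^{R\gamma_\ell}q_\ell$. For the index associated with $X$, we have $p(Y\mid X)\le e^{R\gamma_\ell}q_\ell(Y)\le Lq(Y)$. Thus $I(X;Y)\le\mathbb E\log[p(Y\mid X)/q(Y)]\le\log L$. ∎

### Proof of Lemma 4

*Normal form.* Choose a row $\pi_1$ of $T$ of largest norm, and rotate the columns unitarily so that it becomes $(\tau_1,0,\dots,0)$ with $\tau_1\ge0$. Repeat on the remaining columns, and stop before the first pivot smaller than one. We obtain distinct pivot rows $\pi_1,\dots,\pi_j$ with $j\le k$, and pivots $\tau_1\ge\dots\ge\tau_j\ge1$. The entries of column $i\le j$ have modulus at most $\tau_i$. Those of the other columns have modulus less than one.

Now make three adjustments.

1. Scale column $i\le j$ by a factor in $(1/2,1]$, so that its pivot $s_i$ is a power of two.
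2. For $i=1,\dots,j$, and then $l=i+1,\dots,j$, add to column $i$ a multiple of column $l$ that puts entry $(\pi_l,i)$ in $s_l\mathbb G$. The multiplier can be taken of modulus at most one.
3. Set the columns after $j$ to zero, and round the nonpivot rows to $\mathbb G^k$.

The result is $\hat T=T\Theta+O(1)$, with $\Theta$ and $\Theta^{-1}$ bounded. Thus $I+TT^H\asymp I+\hat T\hat T^H$. By (2) and the Schur product theorem, $\Sigma(T)\asymp\Sigma(\hat T)$.

*Counting.* There are $(\log\rho)^{O(1)}$ choices for $j$, the $\pi_i$ and the $s_i$. Fix them. In a nonpivot row, entry $(n,i)$ has $O(\min\{s_i^2,\beta_n\})$ possible values. For $l>i$, entry $(\pi_l,i)$ has $O(\min\{s_i^2,\beta_{\pi_l}\}/s_l^2)$ values.

Let $j(t)=\#\{i:s_i^2>e^t\}$ and $N(t)=\#\{n:\beta_n>e^t\}$. The first $j(t)$ pivot rows are among these $N(t)$ rows. Writing each logarithm as the length of an interval of levels $t$, we find that the logarithm of the count is at most

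$$
\int_0^\infty j(t)\big(N(t)-j(t)\big)\,dt+O(1). \tag{7}
$$

Since $N(t)\le N$, the integrand is at most $j(t)(N-j(t))N(t)/N\le g_kN(t)/N$. Finally, $\int_0^\infty N(t)\,dt=\sum_n\log\beta_n$. ∎

### Proof of Proposition 3

As in Lemma 2, assume $\|X\|_F^2\le\rho$. The first bound follows from Lemmas 3 and 4, with $k=M$, $\beta_n=\rho$ and $\gamma_\ell=O(1)$.

For the second, round each $1+\|x_n\|^2$ up to a power of two $\lambda_n$, and put $\Lambda=\operatorname{diag}(\lambda_n)$. A positive definite $N\times N$ matrix is at most $N$ times its diagonal, so $\Sigma(X)\preceq c\Lambda$.

Let $\mathcal J$ index the $Q$ largest $\lambda_n$. By full spark, the principal submatrix of $VV^H$ on $\mathcal J$ is positive definite. Together with (2) and $\Sigma(X)\succeq I$, this gives

$$
\det\Sigma(X)\ge\det\Sigma(X)_{\mathcal J\mathcal J}\ge c'\prod_{n\in\mathcal J}\lambda_n .
$$

Apply Lemma 3 to the $(\log\rho)^{O(1)}$ matrices $c\Lambda$, with $\gamma_\ell=(N-Q)\log\rho+O(1)$. ∎

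## Appendix C. The Cost of a Rank Loss

### Proof of Proposition 4(a)

Put $\nu=N-MQ+1$. We first show that, within any fixed bounded subset of $\mathbb C^{N\times M}$,

$$
\operatorname{vol}\{U:\sigma_{MQ}(A(U))\le\epsilon\}=O(\epsilon^{2\nu}). \tag{8}
$$

We may assume that $\epsilon$ is small. For each such $U$, the vectors $b$ with $1/2\le\|b\|\le1$ and $\|A(U)b\|\le c\epsilon$ have volume at least $c'\epsilon^{2(MQ-1)}$. For a fixed $b$, the matrices $U$ that satisfy this inequality have volume $O(\epsilon^{2N}\prod_n\|Bv_n\|^{-2})$.

By full spark, all but at most $Q-1$ of the numbers $\|Bv_n\|$ exceed a fixed positive constant. The product is therefore at most a constant times

$$
\sum_{|\mathcal J|=Q-1}\ \prod_{n\in\mathcal J}\|Bv_n\|^{-2}.
$$

The vectors $Bv_n\in\mathbb C^M$, $n\in\mathcal J$, are independent linear coordinates of $B$. Since $M\ge2$, each term is locally integrable. Fubini's theorem gives (8).

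Now let $X\in\mathcal X_{MQ}(\rho)$, and take its normal form $\hat T$ from Lemma 4, with $\beta_n=\rho$. Then $\sigma_{MQ}(A(\hat T))=O(1)$.

Suppose that $j=M$. The matrix $U=\hat T\operatorname{diag}(s_i)^{-1}$ is bounded, and $\sigma_{MQ}(A(U))=O(1/s_M)$. Its pivot rows form a bounded unitriangular matrix $U_0$. Fix $U_0$, and let $U_1$ denote the other rows.

The bounded matrices $U_1$ for which $\sigma_{MQ}(A(U))=O(1/s_M)$ have volume $O(s_M^{-2\nu})$. Indeed, the map $(\Theta,U_1)\mapsto(U_0\Theta,U_1\Theta)$ on $\|\Theta-I\|\le1/2$ is injective and has Jacobian bounded below. It sends these matrices into a set of the form (8).

The possible $U_1$ lie on a grid whose spacing in column $i$ is $1/s_i\le1/s_M$. Moving within a grid cell preserves the singular value bound up to a constant. So the count in (7) is multiplied by $O(s_M^{-2\nu})$.

For every $j$, the logarithm of the count is thus at most

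$$
\int_0^{\log\rho}\big[j(t)(N-j(t))-\nu\,\mathbf 1\{j(t)=M\}\big]dt+O(1).
$$

The integrand equals $f$ when $j(t)=M$. Otherwise, since $N\ge2M$, it is at most $(M-1)(N-M+1)=f-M(Q-2)\le f$. Apply Lemma 3. ∎

### Proof of Proposition 4(b)

Put $e=M-R+1$. For $X\in\mathcal X_{RQ}(\rho)$, there is a subspace $\mathcal B$ of dimension $(e-1)Q+1$ on which $\|A(X)b\|\le\|b\|$.

A matrix $B$ is determined by the vectors $Bv_n$ at any $Q$ slots. Hence $\dim(\mathcal Bv_n)\le e-1$ can hold for at most $Q-1$ slots. A generic choice of unit elements $B_1,\dots,B_e\in\mathcal B$ therefore gives

$$
\sigma_e\big([B_1v_n,\dots,B_ev_n]\big)\ge c>0
$$

on a set $\mathcal J$ of $N-Q+1$ slots. The best such $c$ is a continuous positive function on the compact Grassmannian, so it can be chosen independently of $\mathcal B$.

Round each $B_i$ to precision $\rho^{-1/2}$, which leaves $O(\rho^{eMQ})$ choices. Round $X$ to $\hat X\in\mathbb G^{N\times M}$, so that $\Sigma(X)\asymp\Sigma(\hat X)$.

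For $n\in\mathcal J$, we have $\hat x_n^T\hat B_iv_n=O(1)$ for all $i$. For large $\rho$, the vector $\hat x_n$ is thus within $O(1)$ of a specified subspace of dimension $R-1$, and it has $O(\rho^{R-1})$ possible values. Each of the other $Q-1$ rows has $O(\rho^M)$ values. The total exponent is at most $eMQ+(R-1)N+e(Q-1)$. Apply Lemma 3. ∎

## Appendix D. Arbitrary Block Lengths

### Proof of Lemma 5

Over $E\succeq I$, minimize

$$
\Phi(E)=\log\det\big(A(X)^HA(X)+E\otimes I_Q\big)-p\log\det E .
$$

A minimizer exists because $\Phi(E)\ge(Q-p)\log\det E$. Put $Z=XE^{-1/2}$, so that $A(Z)=A(X)(E^{-1/2}\otimes I)$.

For a unit vector $u$, let $E_t=E^{1/2}(I+tuu^H)E^{1/2}$. Then

$$
\frac{d}{dt}\Phi(E_t)\Big|_{t=0}=\operatorname{tr}P_u(G(Z))-p .
$$

Positive $t$ are always admissible, so $Z$ is unsaturated. If $u$ is an eigenvector of $E$ with eigenvalue greater than one, small negative $t$ are also admissible. In that case the trace equals $p$.

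Suppose that there are $k+1$ such orthonormal eigenvectors, with span $\mathcal U$. Then the compression of $G(Z)^{-1}$ to $\mathcal U\otimes\mathbb C^Q$ has trace $p(k+1)$.

However, $\sigma_d(A(Z))\le1$. So $\mathcal U\otimes\mathbb C^Q$ contains a subspace of dimension

$$
(k+1)Q-d+1=2p(k+1)+1
$$

on which $\|A(Z)b\|\le\|b\|$. Its unit vectors satisfy $b^HG(Z)^{-1}b\ge(b^HG(Z)b)^{-1}\ge1/2$. The trace therefore exceeds $p(k+1)$, a contradiction. ∎

### Proof of Lemma 6

Draw $V$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Fix $Z$, and put $w_n=1+\|z_n\|^2$. Let $G_n$ be defined as $G(Z)$, using only the first $n$ rows of $A(Z)$. Let $\mathcal E_n$ be the event that $\operatorname{tr}P_u(G_n)\ge p-\frac12$ for every unit $u$. These events decrease with $n$.

The eigenvalues of $P_u(G_{n-1})$ lie in $(0,1]$. On $\mathcal E_{n-1}$, the $p$th largest is therefore at least $1/(2Q)$. Take $u=\bar z_n/\|z_n\|$, or any unit $u$ if $z_n=0$. On $\mathcal E_{n-1}$, we get

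$$
\frac{\det G_n}{\det G_{n-1}}=1+\|z_n\|^2\,v_n^TP_u(G_{n-1})\bar v_n\ge w_n\min\Big\{1,\frac{\chi_n}{2Q}\Big\}.
$$

Here $\chi_n$ is the squared norm of the projection of $\bar v_n$ onto $p$ leading eigenvectors. Given $v_1,\dots,v_{n-1}$, it has the $\mathrm{Gamma}(p,1)$ law. In particular, $\mathbb E\chi_n^{-(p-1)}<\infty$. Successive conditioning gives

$$
\mathbb E\bigg[\mathbf 1_{\mathcal E_N}\Big(\frac{\prod_nw_n}{\det G(Z)}\Big)^{p-1}\bigg]\le c,
$$

with $c$ independent of $Z$.

Multiply by $\prod_nw_n^{-(M+1)}$, and sum over the grid $Z\in\delta\,\mathbb G^{N\times M}$. These weights are summable. So the random sum is almost surely finite, simultaneously for $\delta=1,\frac12,\frac13,\dots$, and its terms are bounded. For almost every $V$, it follows that

$$
\det G(Z)\ge c(V,\delta)\prod_nw_n^{1-\theta},\qquad c(V,\delta)>0, \tag{9}
$$

at every grid point for which $\mathcal E_N$ holds.

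Fix such a $V$. Let $Z$ be unsaturated, and let $Z'$ be a nearest grid point. Then $\|A(Z)-A(Z')\|\le\eta$, where $\eta=O(\delta)$ uniformly in $Z$. Consequently,

$$
(1+\eta)^{-2}G(Z)\preceq G(Z')\preceq(1+\eta)^2G(Z).
$$

Choose $\delta$ so that $p(1+\eta)^{-2}\ge p-\frac12$. Then (9) applies to $Z'$. Passing back to $Z$ changes both sides by bounded factors. Finally, $\det G(Z)=\det\Sigma(Z)$. ∎

### Proof of Proposition 5

Take $p=\kappa/2$, so that $R\theta=1/2$. For $X\in\mathcal X_d(\rho)$, let $E$ be as in Lemma 5, and put $Z=XE^{-1/2}$. There is an $N\times k$ matrix $X'$ with $X'X'^H=X(I-E^{-1})X^H$. By (2),

$$
\Sigma(X)=\Sigma(Z)+P,\qquad P=A(X')A(X')^H .
$$

Round each $1+\|z_n\|^2$ up to a power of two $\lambda_n$, and put $\Lambda=\operatorname{diag}(\lambda_n)$. Then $\Sigma(Z)\preceq c\Lambda$, and hence $\Sigma(X)\preceq c\Lambda+P$.

The function $K\mapsto\log\det(K+P)-\log\det K$ is nonincreasing on positive definite matrices. By Lemma 6,

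$$
\log\frac{\det(c\Lambda+P)}{\det\Sigma(X)}\le\log\frac{\det(c\Lambda)}{\det\Sigma(Z)}\le\theta\log\det\Lambda+O(1). \tag{10}
$$

The rows of $T=\Lambda^{-1/2}X'$ satisfy $\|t_n\|^2\le\beta_n:=4\rho/\lambda_n$, and $1\le\beta_n\le4\rho$ when $\rho\ge1$. Lemma 4 gives

$$
c\Lambda+P\asymp\Lambda^{1/2}\Sigma(T)\Lambda^{1/2}\asymp\Lambda^{1/2}\Sigma(\hat T)\Lambda^{1/2}.
$$

For a given $\Lambda$, there are at most $(\log\rho)^{O(1)}\rho^{g_k}(\det\Lambda)^{-g_k/N}$ choices of $\hat T$.

Apply Lemma 3 to a fixed multiple of these matrices, with $\gamma_\ell$ given by (10). We obtain

$$
e^{J_d(\rho)}\le(\log\rho)^{O(1)}\rho^{g_k}\sum_\Lambda(\det\Lambda)^{1/2-g_k/N}.
$$

Since $g_k\ge N-1\ge N/2$, every summand is at most one. There are $(\log\rho)^{O(1)}$ summands. This bounds $J_d$, and Lemma 2 gives (4). ∎

## Appendix E. Final Assembly

### Proof of Theorem 2

Proposition 1 with $m=M$ gives $D\ge M(N-MQ)$. Lemma 2 and Proposition 4(a) give $D\le\max\{f,M(N-MQ)\}$. By (3), $f-M(N-MQ)=N_*-N$. Proposition 2 supplies the remaining lower bound. ∎

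### Proof of Theorem 1

If $M<R$, choose $m=M$ and all $a_t\ge(M+1)Q$ in Proposition 1. Then $R(a_t-Q)\ge Ma_t$, so $D\ge M(N-M)=g_M$. Proposition 3 gives equality.

If $M\ge R$, Proposition 1 with $m=R$ gives $D\ge R(N-RQ)$. The converse follows from Proposition 3 when $R=1$, and from Theorem 2 when $R=M\ge2$. For $2\le R\le M-1$, it follows from Lemma 2 and Proposition 4(b), provided that

$$
N\ge\big[R^2+(M-R+1)(M+1)\big]Q .
$$

The bracket is convex in $R$, and it equals $M^2+3$ at $R=2$ and at $R=M-1$. Since $M\ge3$, it is at most $M(M+1)$. ∎

### Proof of Theorem 3

The maximum in $F(Q)$ is attained at some $m\le R$ with $mQ\le N$. Apply Proposition 1 with all $a_t\ge\lfloor N/m\rfloor\ge(N-m+1)/m$. This gives $D\ge F(Q)-R(m-1)$.

For the upper bound, put $q=(Q-\kappa)^+$. If $q=0$, then $D\le\min\{g_M,RN\}=F(0)$ by Proposition 3. Otherwise,

$$
D\le\max\{g_k,\ R(N-(k+1)q)\},\qquad 0\le k<M,
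$$

by Proposition 3 for $k=0$, and by (4) for $k\ge1$.

Let $k\le M$ be the largest index with $g_k\le F(q)$. If $k=M$, use $D\le g_M$. If $k<M$, then $(k+1)(N-k-1)=g_{k+1}>F(q)$. The definition of $F$ forces $R(N-(k+1)q)\le F(q)$, so again $D\le F(q)$. Finally, replacing $Q$ by $q$ raises each term of $F$ by at most $\kappa RM$. ∎

### Proof of Corollary 1

The first hypothesis implies $a\ge Q$. Since $R\ge m$, it remains true when $a$ is increased. Proposition 1 thus gives $D\ge m(N-m)$, and this equals $g_m$ because $N\ge2m$. If $m=M$, apply Proposition 3. If $m<M$, the second hypothesis forces $Q>\kappa$, and we apply (4) with $k=m$. ∎

## Appendix F. Link-Dependent Covariances

### Proof of Proposition 6

Let $A_i(X)$ and $\Sigma_i(X)$ be the matrices of receive antenna $i$. The proof of $D\le R(N-Q)$ applies unchanged. Together with $D'\le M(N-1)$, this settles the case $Q\le\kappa'$.

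Assume $Q>\kappa'$, and take $p=4R(M+1)+1$. Then $\theta=1/(4R)$ and $p\le\theta Q$. The earlier lemmas adapt as follows.

- Lemma 2 holds with $\min_i\sigma_d(A_i(X))$ in place of $\sigma_d(A(X))$. In Lemma 3, $R\gamma_\ell$ becomes a sum over the receive antennas.
- In Lemma 5, minimize over diagonal $E$. Unsaturation then refers only to coordinate vectors $u$.
- Lemma 6 holds for this notion at each receive antenna. The determinant increment is now one plus a quadratic form in $MQ$ independent Gaussian variables. Consider its diagonal block for the largest coordinate of $z_n$. By interlacing, the $p$th eigenvalue of the form is at least $\|z_n\|^2/(2MQ)$. The rest of the proof is the same.

Let $1\le k<M$ and $d=(k+1)(Q-2p)$, and suppose that $\sigma_d(A_{i_0}(X))\le1$. Apply Lemma 5 at antenna $i_0$, which gives $E$ and $Z=XE^{-1/2}$. Write $L_i(Z)=\log\det\Sigma_i(Z)$ and $\Omega(Z)=\sum_n\log(1+\|z_n\|^2)$.

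We must transfer the entropy bound to every antenna $i$. Let $E'$ minimize the functional $\Phi$ of $Z$ at antenna $i$. Then $Z'=ZE'^{-1/2}$ is unsaturated there. Up to additive constants,

$$
\begin{aligned}
L_i(Z)&\ge(Q-p)\log\det E'+L_i(Z')\\
&\ge(1-\theta)\big[Q\log\det E'+\Omega(Z')\big]\\
&\ge(1-\theta)L_{i_0}(Z)\ \ge\ (1-\theta)^2\,\Omega(Z).
\end{aligned}
$$

The first step is $\Phi(I)\ge\Phi(E')$. The second and fourth use Lemma 6. The third uses $L_{i_0}(Z)\le Q\log\det E'+L_{i_0}(Z')$ and Hadamard's inequality.

Summed over the receive antennas, the loss in (10) is thus at most $\frac12\log\det\Lambda+O(1)$.

The matrix $X'=X(I-E^{-1})^{1/2}$ has at most $k$ nonzero columns. Cover each nonzero column of $\Lambda^{-1/2}X'$ separately, by the one-column normal form of Lemma 4. This determines every $\Sigma_i(\Lambda^{-1/2}X')$ up to constant factors. The count in Proposition 5 now has $k(N-1)$ in place of $g_k$, and gives

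$$
D'\le\max\big\{k(N-1),\ R\big(N-(k+1)(Q-2p)\big)\big\}.
$$

As in the proof of Theorem 3, we conclude that $D'\le F'(Q-2p)\le F'(Q)+\kappa'RM$. ∎
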